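\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Binary forms without multiple zeros]{A recursion for the cohomology
of spaces of real binary forms without multiple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $d \ge k \ge 2$. We give a short proof of V.~A.~Vassiliev's theorem
\cite{V98} describing the integer cohomology of the space of real binary forms
of degree $d$ all of whose real zeros have multiplicity less than $k$. The
answer for degree $d$ is obtained from that for degree $d-k$ by an exact
sequence with a single homomorphism to be determined.

The corresponding problem for monic polynomials in one variable was solved by
V.~I.~Arnold \cite{A89}. Forms are harder, since their zeros lie on a circle
and the discriminant contains the zero form. The proof in \cite{V98} deals with
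this by a conical resolution of the discriminant. It uses Carath\'eodory's
theorem on the self-joins of a circle, the orientability of several bundles
over configuration spaces, and a spectral sequence whose differentials are
examined separately for $k=2$ and for $d$ divisible by $k$. More recently,
G.~Katz, B.~Shapiro and V.~Welker \cite{KSW} constructed cellular chain
complexes for projectivized spaces of forms with general restrictions on the
real zeros; they quote Vassiliev's theorem from \cite{V98}.

Our proof needs neither a resolution nor a cell decomposition. We remove from
the discriminant the vector space of forms divisible by $x^k$. This cuts the
circle open and disposes of the zero form at the same time. What remains has
the Borel--Moore homology of the product of an interval and the space of
admissible forms of degree $d-k$. The two ends of the interval are attached by
maps differing by the factor $(-1)^k$, and this sign accounts for all the cases
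of the theorem.

Some of the ingredients are classical. The passage to the discriminant by
Alexander duality is due to Arnold \cite{A70}. Filtering polynomials by the
degree of a factor that can be extracted from them goes back to \cite{A70} and
to G.~Segal \cite{S}; see B.~Farb and J.~Wolfson \cite[\S\,3]{FW} for the
version with $k$-th powers. The description of collections of real roots as the
product of a line and a simplicial cone is used in \cite{SW}, \cite{KSW}.
Lemma~1 below combines these ideas. The contribution of this note is the choice
of the cut, the resulting recursion, and the calculation of its connecting
homomorphism in Lemma~2.

\section{Main result}

{\sc Notation.} For $d \ge 0$, let $HP_d \cong \R^{d+1}$ be the space of real
homogeneous polynomials of degree $d$ in $x,y$. Fix $k \ge 2$. The discriminant
$\Sigma_k \subset HP_d$ consists of $0$ and of all forms divisible by the
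$k$-th power of a nonzero real linear form. Put $X_d = HP_d \sm \Sigma_k$. In
particular, $X_d = \R^{d+1} \sm 0$ if $d<k$. All homology and cohomology groups
have integer coefficients.
\medskip

{\sc Main Theorem} (Vassiliev \cite{V98}). {\it Let $d \ge k \ge 2$ and
$m=[d/k]$. The group $\tilde H^*(X_d)$ is the direct sum of one copy of $\Z$ in
dimension $d-2m$ and of the following groups, indexed by $p=1, \ldots, m$.

1. For even $k$, each $p$ contributes $\Z$ in dimension $p(k-2)$ and $\Z$ in
dimension $p(k-2)+1$. Thus $\tilde H^*(X_d)$ is free of rank $2m+1$.

2. For odd $k$ not dividing $d$, the index $p$ contributes the same two groups
if $d-pk$ is odd, and contributes $\Z_2$ in dimension $p(k-2)+1$ if $d-pk$ is
even.

3. For odd $k$ dividing $d$, the indices $p<m$ contribute as in case 2, and
$p=m$ contributes nothing.}
\medskip

{\bf Main example.} Let $k=2$ and let $d$ be even. The space $X_0$ consists of
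two rays. The recursion (Proposition~1 below) adds one generator in dimension
$0$ and one in dimension $1$ each time the degree grows by $2$. So $X_d$ has
$d/2+2$ components, and $H^1(X_d) \simeq \Z^{d/2}$.
\medskip

{\bf Borel--Moore homology.} All spaces below are locally compact and
semialgebraic. We write $\bar H_*(Z)$ for the reduced homology of the one-point
compactification of $Z$, and use only the following standard properties (see
e.g. \cite[Ch.~V]{B}).

(a) For closed $A \subset Z$ there is an exact sequence
$$\cdots \to \bar H_i(A) \to \bar H_i(Z) \to \bar H_i(Z \sm A)
\stackrel{\partial}{\to} \bar H_{i-1}(A) \to \cdots .$$
It is natural under restriction to open subsets of $Z$, and under proper maps
$g\colon Z' \to Z$, with $A'=g^{-1}(A)$.

(b) $\bar H_*([0,\infty) \times Z)=0$, and
$\bar H_{i+1}((-1,1) \times Z) \simeq \bar H_i(Z)$. Under the latter
isomorphism, the operator $\partial$ of the pair
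$([-1,1] \times Z, \{\pm 1\} \times Z)$ sends a class $a$ to
$\{1\} \times a - \{-1\} \times a$.

(c) If $Z \subset \R^n$ is open, then $\bar H_i(Z) \simeq H^{n-i}(Z)$
(Poincar\'e duality). If $A \subsetneq \R^n$ is closed, then
$\bar H_i(A) \simeq \tilde H^{n-1-i}(\R^n \sm A)$ (Alexander duality).

\section{Proof of the main theorem}

Fix $d \ge k$, write $\Sigma$ for the discriminant in $HP_d$, and put
$$L = x^k \cdot HP_{d-k} \subset \Sigma, \qquad n = \dim L = d-k+1 .$$
We shall calculate the exact sequence of the pair $(\Sigma,L)$.

The linear forms $\ell_t = tx+(1-t^2)y$, $-1<t<1$, represent exactly once every
real line through the origin except $x=0$. At the endpoints we have
$\ell_{\pm 1} = \pm x$.

For a nonzero form $f$ of any degree, let $\nu(f)$ be the sum, over all real
lines through the origin, of the numbers $[a/k]$, where $a$ is the multiplicity
with which $f$ vanishes on the line. Put $\nu(0)=\infty$, and let
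$S_p = \{f \in HP_d : \nu(f) \ge p\}$. Then
$$\Sigma = S_1 \supset S_2 \supset \cdots \supset S_{m+1} = \{0\}.$$
For $1 \le p \le m$, the set $S_p$ is the image of the map
$$\mu_p\colon \{-1 \le t_1 \le \cdots \le t_p \le 1\} \times HP_{d-pk} \to HP_d,
\quad (t,h) \mapsto (\ell_{t_1} \cdots \ell_{t_p})^k h .$$
This map is proper, since $t$ runs over a compact set and $\mu_p(t,\cdot)$ is
linear and injective for every $t$. Hence all the sets $S_p$ are closed. Also
$\nu(\mu_p(t,h)) = p+\nu(h)$, so that
\begin{equation}
\label{nu}
\mu_p(t,h) \notin S_{p+1} \quad \Longleftrightarrow \quad h \in X_{d-pk}.
\end{equation}
Put $U_p = S_p \sm (S_{p+1} \cup L)$.
\medskip

{\sc Lemma 1.} {\it The map $\mu_1$ identifies $(-1,1) \times X_{d-k}$ with the
open subset $U_1$ of $\Sigma \sm L$, and restriction to this subset gives
isomorphisms}
$$\bar H_{i+1}(\Sigma \sm L) \simeq \bar H_{i+1}(U_1) \simeq
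\bar H_i(X_{d-k}).$$

{\it Proof.} By (\ref{nu}),
$$\mu_p^{-1}(U_p) = \{-1 < t_1 \le \cdots \le t_p < 1\} \times X_{d-pk}.$$
On this set $\mu_p$ is injective: if $\ell_s$ has multiplicity $a$ in
$\mu_p(t,h)$, then $s$ occurs exactly $[a/k]$ times among $t_1, \ldots, t_p$,
and this determines $t$ and then $h$. Thus $\mu_p^{-1}(U_p) \to U_p$ is a
proper continuous bijection, hence a homeomorphism.

Identify $(-1,1)$ with $\R$ by an increasing homeomorphism, and use $t_1$ and
the differences $t_{j+1}-t_j$ as coordinates. We obtain
$$U_p \cong \R \times [0,\infty)^{p-1} \times X_{d-pk}.$$
By (b), $\bar H_*(U_p)=0$ for $p \ge 2$. The set $S_{m+1} \sm L$ is empty, so
(a) and descending induction on $p$ give $\bar H_*(S_p \sm L)=0$ for all
$p \ge 2$. It remains to apply (a) to the closed subset $S_2 \sm L$ of
$\Sigma \sm L$, whose complement is $U_1$. \quad $\Box$
\medskip

The only nonzero group $\bar H_i(L)$ is $\bar H_n(L) \simeq \Z$. So the only
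boundary operator of the pair $(\Sigma,L)$ that can be nonzero is
$$\partial\colon \bar H_n(X_{d-k}) \simeq \bar H_{n+1}(\Sigma \sm L)
\longrightarrow \bar H_n(L) \simeq \Z .$$
Its source is freely generated by the components of $X_{d-k}$, which we orient
as open subsets of $HP_{d-k} \cong \R^n$.
\medskip

{\sc Lemma 2.} {\it {\rm (i)} If $k$ is even or $d-k$ is odd, then
$\partial=0$.

{\rm (ii)} If $k$ is odd and $d-k$ is even and positive, then $X_{d-k}$ is
connected and $\partial\colon \Z \to \Z$ is multiplication by $2$.

{\rm (iii)} If $k$ is odd and $d=k$, then $\partial\colon \Z^2 \to \Z$ is
surjective.}
\medskip

{\it Proof.} Restrict to the open subset $M=\Sigma \sm S_2$ of $\Sigma$. We have
$M \sm L = U_1$ and $M \cap L = x^k X_{d-k} \cong X_{d-k}$. The restriction
$\rho\colon \bar H_n(L) \to \bar H_n(X_{d-k})$ sends the generator to the sum
of all components, and is therefore injective.

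By (\ref{nu}), $\mu_1$ gives a proper map $[-1,1] \times X_{d-k} \to M$. It maps
$(-1,1) \times X_{d-k}$ homeomorphically onto $M \sm L$. It maps the ends $t=1$
and $t=-1$ to $M \cap L$ by $h \mapsto x^k h$ and $h \mapsto x^k \tau(h)$
respectively, where $\tau(h)=(-1)^k h$. Hence, by (a) and (b),
$$\rho \circ \partial = 1-\tau_* \quad \mbox{on } \bar H_n(X_{d-k}).$$

If $k$ is even, then $\tau$ is the identity and $\partial=0$.

Let $k$ be odd, so that $k \ge 3$, and let $d>k$. The discriminant in
$HP_{d-k}$ is either the origin or the image of $[-1,1] \times \R^{n-k}$ under
a polynomial map. In both cases its codimension is at least $2$, so $X_{d-k}$
is connected and $\rho$ is an isomorphism. The map $\tau=-\mathrm{id}$
multiplies the orientation of $\R^n$ by $(-1)^n$. Thus $\partial=1-(-1)^n$,
which is $0$ for odd $d-k$ and $2$ for even $d-k$.

Finally, let $k$ be odd and $d=k$. Then $X_0=\R_+ \sqcup \R_-$, and $\tau$
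exchanges the two rays and reverses the orientation. So
$(1-\tau_*)[\R_+] = [\R_+]+[\R_-] = \rho(1)$, that is, $\partial[\R_+]=1$.
\quad $\Box$
\medskip

{\sc Proposition 1.} {\it For $d \ge k$ and every $j$,
$$\tilde H^j(X_d) \simeq \tilde H^{j-(k-2)}(X_{d-k}) \oplus A^j,$$
where the graded group $A^*$ is as follows in the three cases of Lemma~2:

{\rm (i)} $\Z$ in dimension $k-2$ and $\Z$ in dimension $k-1$;

{\rm (ii)} $\Z_2$ in dimension $k-1$;

{\rm (iii)} zero.}
\medskip

{\it Proof.} By (c) and Lemma 1,
$$\bar H_{d-j}(\Sigma) \simeq \tilde H^j(X_d), \qquad
\bar H_{d-j}(\Sigma \sm L) \simeq H^{j-(k-2)}(X_{d-k}).$$
The exact sequence of $(\Sigma,L)$ therefore proves the assertion for
$j \ne k-2,\,k-1$. Its remaining part is
$$0 \to \tilde H^{k-2}(X_d) \to H^0(X_{d-k}) \stackrel{\partial}{\to} \Z \to
\tilde H^{k-1}(X_d) \to H^1(X_{d-k}) \to 0 .$$
The group $H^1(X_{d-k})$ is free, as is the first cohomology group of any space
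with finitely generated homology. Hence
$$\tilde H^{k-2}(X_d) \simeq \ker \partial, \qquad
\tilde H^{k-1}(X_d) \simeq H^1(X_{d-k}) \oplus \operatorname{coker} \partial .$$
By Lemma 2, the cokernel is $\Z$, $\Z_2$ and $0$ in cases (i), (ii) and (iii)
respectively. The kernel is $\tilde H^0(X_{d-k}) \oplus \Z$ in case (i). It is
$0$ in case (ii) and $\Z$ in case (iii), which in both cases is isomorphic to
$\tilde H^0(X_{d-k})$. \quad $\Box$
\medskip

To finish the proof of the main theorem, apply Proposition 1 successively in
degrees $d, d-k, \ldots, d-(m-1)k$. The $p$-th step contributes its group $A^*$
with dimensions raised by $(p-1)(k-2)$. This gives $\Z$ in dimensions $p(k-2)$
and $p(k-2)+1$ if $k$ is even or $d-pk$ is odd. If $k$ is odd and $d-pk$ is
even, it gives $\Z_2$ in dimension $p(k-2)+1$ when $d-pk>0$, and nothing when
$d-pk=0$. After $m$ steps we are left with $X_r=\R^{r+1} \sm 0$, where
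$r=d-mk<k$. Its reduced cohomology is $\Z$ in dimension $r$, and contributes
$\Z$ in dimension $r+m(k-2)=d-2m$. These are exactly the summands listed in the
theorem. \quad $\Box$

\end{document}
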